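\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{slem}{Lemma}[section]
\newtheorem{sprop}[slem]{Proposition}
\newtheorem{theor}{Theorem}

\theoremstyle{definition}
\newtheorem{sdfn}[slem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{srem}[slem]{Remark}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\aff}{\mathrm{aff}}
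\newcommand{\lon}{w_\circ}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\qad}{U_{\sv}(\Fg_\aff)}
\newcommand{\qam}{U^-_{\sv}(\Fg_\aff)}
\newcommand{\Par}{\overline{\mathrm{Par}}(\lambda)}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\ad}{ad}

\title[Generalized Weyl modules as classical limits]{Generalized Weyl modules as classical limits of quotients of level-zero Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 17B10, 17B67}

\begin{document}

\begin{abstract}
We give a short proof of Nomoto's identity between the graded character of a generalized Weyl module and that of a quotient $V_w^-(\lambda)/X_w^-(\lambda)$ of a level-zero Demazure module. We show that, after a twist, the first module is the classical limit of the second. The argument combines global bases with the representation theory of $\mathfrak{sl}_2$. It uses no path model, and no character or dimension formula for either module.
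\end{abstract}

\maketitle

\section{Introduction}

Let $\Fg$ be a complex simple Lie algebra with Weyl group $W$ and weight lattice $P$, and let $\Fg_\aff=\Fn_\aff\oplus\Fh_\aff\oplus\Fn^-_\aff$ be its untwisted affinization. Two cyclic modules have been attached to a dominant weight $\lambda$ and an element $w\in W$. Feigin-Makedonskyi \cite{FM} defined the generalized Weyl module $W_{w\lambda}$ over $\Fn_\aff$ by generators and relations, and computed its graded character by means of quantum alcove paths. Naito-Nomoto-Sagaki \cite{NNS} defined a quotient $V_w^-(\lambda)/X_w^-(\lambda)$ of a Demazure submodule of the extremal weight module $V(\lambda)$ over $\qad$, and computed its graded character by means of quantum Lakshmibai-Seshadri paths. Nomoto \cite{No} then matched the two kinds of paths by extending a bijection of \cite{LNSSS}, and so identified the two characters.

Our aim is to prove Nomoto's theorem without the bijection and without either character formula.

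\begin{theor}[{=Theorem \ref{thm:main}}]\label{intro:main}
For every dominant weight $\lambda$ and every $w\in W$,
\begin{equation*}
\lon(\overline{\gch W_{w\lon\lambda}})=\gch\bigl(V^-_{\lon w\lon}(\lambda)/X^-_{\lon w\lon}(\lambda)\bigr).
\end{equation*}
\end{theor}
\noindent
In this formula the bar replaces $q$ by $q^{-1}$, and the longest element $\lon\in W$ replaces $e^\nu$ by $e^{\lon\nu}$.

We obtain Theorem \ref{intro:main} from an isomorphism of modules. The defining relations of the (twisted) generalized Weyl module are easily checked in the classical limit of the quotient, so the problem is to show that there are no further relations. Suppose that there is one. The global basis lets us carry it across a simple reflection (Lemma \ref{lem:step}). If we do this along a reduced expression of a translation, we return to the original module with a further relation of strictly larger degree. This is impossible, because the degrees are bounded above.

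Apart from textbook material, we quote three results: the presentation of Demazure modules over a finite-dimensional Lie algebra, needed only in rank two (Proposition \ref{prop:joseph}); the general properties of global bases (Proposition \ref{prop:kashiwara}); and Beck-Nakajima's description of the operators that define $X_w^-(\lambda)$ (Proposition \ref{prop:BN}). None of them concerns Weyl modules, and the last two already underlie the character formula of \cite{NNS}.

The closest earlier argument is due to Kato. He compared global Weyl modules with their quantum counterparts \cite[Theorem 1.6]{Kat}, and realized $W_{w\lambda}$ as a fiber of a Demazure submodule of a global Weyl module \cite[Theorem 5.1]{Kat}. The relevance of the latter result to $V_w^-(\lambda)/X_w^-(\lambda)$ is pointed out in \cite{NNS}. As in those proofs, and as in \cite{CP}, we get a surjection by checking relations. Kato proves injectivity by counting dimensions, which requires the character formula of \cite{FM} and the theorems on local Weyl modules in \cite{CL, FL, Na}; Sections \ref{sec:step} and \ref{sec:proof} take the place of all of these. The idea that global bases control the size of Weyl modules is Nakajima's (see the introduction of \cite{FL}). Our reflection step is modeled on Kashiwara's string property of Demazure crystals \cite{K2}. Iterating Demazure operators along a translation appears, for characters, in \cite[Theorem A]{Kat}.

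Section 2 fixes notation. Section 3 treats the left ideal that defines a generalized Weyl module, and Section 4 the left ideal that annihilates an extremal vector. In Section 5 we compare the two ideals and deduce Theorem \ref{intro:main}.

\section{Affine roots and Verma modules}

We write $\Fh$, $\Delta$, $\Delta^{\pm}$, and $Q^\vee$ for the Cartan subalgebra, the roots, the positive and negative roots, and the coroot lattice of $\Fg$. The simple roots of $\Fg_\aff$ are $\alpha_i$, $i\in I_\aff=I\sqcup\{0\}$, its Chevalley generators are $e_i,f_i$, and its null root is $\delta$. For a level-zero weight $\nu\in P^0:=P\oplus\BZ\delta$, we write $\nu=\overline{\nu}+\deg(\nu)\delta$ with $\overline{\nu}\in P$. The graded character of a space $M=\bigoplus_{\nu\in P^0}M[\nu]$ is
\begin{equation*}
\gch M:=\sum_{\nu}\dim M[\nu]\,q^{\deg(\nu)}e^{\overline{\nu}}.
\end{equation*}
For $\xi\in Q^\vee$, the affine Weyl group $W_\aff$ contains the translation $t(\xi)$, and
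\begin{equation}\label{eq:translation}
t(\xi)\nu=\nu-\pair{\nu}{\xi}\delta\qquad(\nu\in P^0).
\end{equation}

The set of positive real roots is
\begin{equation*}
\Delta^+_\aff=\Gamma+\BZ_{\ge0}\delta,\qquad\text{where }\Gamma:=\{\alpha,\ \delta-\alpha\mid\alpha\in\Delta^+\}.
\end{equation*}
For $\beta\in\Delta^+_\aff$, choose root vectors $e_\beta$ and $f_\beta$ of weights $\beta$ and $-\beta$, in such a way that $f_{\beta+\delta}=f_\beta t^{-1}$ in the loop realization. For $\mu\in P^0$, put
\begin{equation*}
n_\beta(\mu):=\max\{0,\pair{\mu}{\beta^\vee}\};
\end{equation*}
this number depends only on $\overline{\mu}$ and $\overline{\beta}$.

Let $\Fs_i\cong\mathfrak{sl}_2$ be the subalgebra generated by $e_i$ and $f_i$. An $\Fs_i$-module is integrable if it is a sum of finite-dimensional ones. The operator $\dot{s}_i:=\exp(f_i)\exp(-e_i)\exp(f_i)$ acts on every such module, and in particular on $\Fg_\aff$.

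Put $\CU:=U(\Fn^-_\aff)$. For $\mu\in\Fh_\aff^*$, let $\CU_\mu$ denote $\CU$ regarded as the Verma module of highest weight $\mu$. We have
\begin{equation}\label{eq:commutator}
[e_i,\CU]\subset\CU+\CU\alpha_i^\vee.
\end{equation}
Hence a left ideal generated by weight vectors is $e_i$-stable in $\CU_\mu$ as soon as $e_i$ sends these generators into it. If $m=\pair{\mu}{\alpha_i^\vee}\in\BZ_{\ge0}$, then $e_i\cdot f_i^{m+1}=0$ in $\CU_\mu$. Since $\ad f_i$ is locally nilpotent, it follows in this case that
\begin{equation}\label{eq:integrable}
\CU_\mu/\CU f_i^{m+1}\text{ is an integrable $\Fs_i$-module.}
\end{equation}

We shall also use the classical presentation of Demazure modules.

\begin{sprop}[{\cite[Theorem 3.4]{J}, \cite[Proposition 2.1]{P}}]\label{prop:joseph}
Let $\Fl$ be a finite-dimensional complex semisimple Lie algebra with negative part $\Fl^-$. Let $u$ be an extremal weight vector, of weight $\mu$, in a finite-dimensional irreducible $\Fl$-module. Then the annihilator of $u$ in $U(\Fl^-)$ is the left ideal generated by the elements $f_\gamma^{\max\{0,\pair{\mu}{\gamma^\vee}\}+1}$, where $\gamma$ runs over the positive roots of $\Fl$.
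\end{sprop}

\section{Generalized Weyl modules and their defining ideals}

\begin{sdfn}[{\cite[Definition 2.1]{FM}}]
For $\kappa\in P$, the generalized Weyl module $W_\kappa$ is the $\Fn_\aff$-module generated by a vector $v$ of weight $\kappa$ and degree $0$, subject to
\begin{equation*}
(h\otimes t^k)v=0\quad(h\in\Fh,\ k>0),\qquad e_\beta^{n_\beta(-\kappa)+1}v=0\quad(\beta\in\Gamma).
\end{equation*}
\end{sdfn}

\begin{srem}
For $\kappa=w\lon\lambda$, the exponent is $1$ if $\overline{\beta}\in w\Delta^-$, and is $-\pair{\lon\lambda}{\alpha^\vee}+1$ if $\overline{\beta}=w\alpha$ with $\alpha\in\Delta^+$. This is how the relations are listed in \cite{FM}. Where \cite{No} quotes the definition, the term $+1$ and the factor $w$ in the weight of $v$ are missing by misprint.
\end{srem}

It is convenient to work over $\Fn_\aff^-$. For $\mu\in P^0$, let $R_\mu\subset\CU$ be the left ideal generated by
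\begin{equation}\label{eq:generators}
h\otimes t^{-k}\quad(h\in\Fh,\ k>0),\qquad f_\beta^{n_\beta(\mu)+1}\quad(\beta\in\Gamma).
\end{equation}
Note that $R_{\mu+\delta}=R_\mu$. Put $M_\mu:=\CU_\mu/R_\mu$, and let $1_\mu\in M_\mu$ be the image of $1$.

A lift $\dot{w}_\circ\in\mathrm{Aut}(\Fg)$ of $\lon$ gives an isomorphism $\Fn_\aff\to\Fn_\aff^-$, $x\otimes t^k\mapsto\dot{w}_\circ(x)\otimes t^{-k}$. For $\beta\in\Gamma$, it sends $e_\beta$ to a multiple of $f_{\beta'}$, where $\beta'\in\Gamma$ and $\overline{\beta'}=-\lon\overline{\beta}$. Since $n_\beta(-\kappa)=n_{\beta'}(\lon\kappa)$, it turns $W_\kappa$ into $M_{\lon\kappa}$. Therefore
\begin{equation}\label{eq:twist}
\lon(\overline{\gch W_\kappa})=\gch M_{\lon\kappa}.
\end{equation}

For $\mu\in P^0$, fix a regular element $\xi_\mu\in Q^\vee$ such that all real roots $\beta$ satisfy
\begin{equation}\label{eq:xi}
\pair{\beta}{\xi_\mu}>0\ \Longrightarrow\ \pair{\mu}{\beta^\vee}\ge0.
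\end{equation}
If $\overline{\mu}=w\lambda$ with $\lambda$ dominant, one can take $\xi_\mu=w\sum_{\alpha\in\Delta^+}\alpha^\vee$.

\begin{slem}\label{lem:cone}
Let $\mu\in P^0$.
\begin{enumerate}
\item We have $f_\beta^{n_\beta(\mu)+1}\in R_\mu$ for all $\beta\in\Delta_\aff^+$.
\item Every weight $\nu\ne\mu$ of $M_\mu$ satisfies $\pair{\mu-\nu}{\xi_\mu}>0$.
\end{enumerate}
\end{slem}

\begin{proof}
(1) Fix $\beta\in\Gamma$, and put $n=n_\beta(\mu)+1$. The vectors $f_{\beta+k\delta}$, $k\ge0$, commute. We identify the span $A$ of their $n$-fold products with the ring of symmetric polynomials in $n$ variables in the usual way:
\begin{equation*}
f_{\beta+k_1\delta}\cdots f_{\beta+k_n\delta}\longmapsto\sum_{\sigma\in\mathfrak{S}_n}x_{\sigma(1)}^{k_1}\cdots x_{\sigma(n)}^{k_n}.
\end{equation*}
Take $h\in\Fh$ with $\pair{\beta}{h}=-1$. For $k>0$, the operator $\ad(h\otimes t^{-k})$ acts on $A$ as multiplication by $x_1^k+\cdots+x_n^k$. It preserves $R_\mu$, because $h\otimes t^{-k}\in R_\mu$. Thus $A\cap R_\mu$ is an ideal of $A$. It contains the nonzero constant $f_\beta^n$, so it equals $A$.

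(2) Write $\Fn_\aff^-=\Fn_{<0}\oplus\Fn_{\ge0}$ according to the eigenvalues of $\ad\xi_\mu$. The subalgebra $\Fn_{\ge0}$ is spanned by the $h\otimes t^{-k}$ and by the $f_\beta$ with $\pair{\beta}{\xi_\mu}<0$. For these $\beta$ we have $n_\beta(\mu)=0$ by \eqref{eq:xi}. Hence $\Fn_{\ge0}1_\mu=0$ by (1), and $M_\mu=U(\Fn_{<0})1_\mu$ by the PBW theorem.
\end{proof}

\begin{slem}\label{lem:R}
Let $\mu\in P^0$ and $i\in I_\aff$ be such that $m:=\pair{\mu}{\alpha_i^\vee}\ge0$.
\begin{enumerate}
\item The ideal $R_\mu$ is $e_i$-stable in $\CU_\mu$, and $M_\mu$ is an integrable $\Fs_i$-module.
\item We have $R_{s_i\mu}f_i^m\subset R_\mu$.
\end{enumerate}
\end{slem}

\begin{proof}
(1) By \eqref{eq:commutator} and \eqref{eq:integrable}, it is enough to show that $e_i$ sends the generators \eqref{eq:generators} into $R_\mu$. The vector $e_i\cdot(h\otimes t^{-k})$ is a multiple of $f_{k\delta-\alpha_i}$, which lies in $R_\mu$ by Lemma \ref{lem:cone}\,(1). The generators with $\overline{\beta}=\pm\overline{\alpha_i}$ are $f_i^{m+1}$ and $f_{\delta-\alpha_i}$, and $e_i$ kills both.

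For any other $\beta\in\Gamma$, the plane spanned by $\alpha_i$ and $\beta$ does not contain $\delta$. The roots in this plane are therefore those of a finite-dimensional semisimple subalgebra $\Fl$ of rank two; put $\Fl^-=\Fl\cap\Fn_\aff^-$. Since $[e_i,f_\beta]\in\Fl^-$, we have
\begin{equation*}
y:=e_i\cdot f_\beta^{n_\beta(\mu)+1}=[e_i,f_\beta^{n_\beta(\mu)+1}]\in U(\Fl^-).
\end{equation*}
Let $u$ be as in Proposition \ref{prop:joseph}, for the restriction of $\mu$ to $\Fl\cap\Fh_\aff$. Both $e_i$ and $f_\beta^{n_\beta(\mu)+1}$ kill $u$, so $yu=0$. That proposition and Lemma \ref{lem:cone}\,(1) now give $y\in R_\mu$.

(2) By (1), $\dot{s}_i$ acts on $M_\mu$, and $f_i^m1_\mu$ is a multiple of $\dot{s}_i1_\mu$. This vector is killed by $f_i$. Conjugating the relations of $1_\mu$ by $\dot{s}_i$, we see that it is also killed by $\Fh\otimes t^{-k}$ for $k>0$, and by $f_{s_i\beta}^{n_\beta(\mu)+1}$ for $\beta\in\Delta_\aff^+\setminus\{\alpha_i\}$. Now $s_i$ permutes $\Delta_\aff^+\setminus\{\alpha_i\}$, and $n_\beta(\mu)=n_{s_i\beta}(s_i\mu)$. Thus all the generators of $R_{s_i\mu}$ kill $f_i^m1_\mu$.
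\end{proof}

\section{Extremal weight modules and their classical limits}

\subsection{Annihilators of extremal vectors}

Let $\qad$ be the quantum affine algebra over $\BQ(\sv)$, with Chevalley generators $E_i,F_i$, and put $\mathbb{A}=\BQ[\sv,\sv^{-1}]$. For $\mu\in P^0$, the extremal weight module $V(\mu)$ is generated by a vector $v_\mu$ of weight $\mu$, subject only to the following condition. There are vectors $S_xv_\mu$, $x\in W_\aff$, with $S_ev_\mu=v_\mu$, such that for $m=\pair{x\mu}{\alpha_i^\vee}$,
\begin{equation}\label{eq:extremal}
\begin{aligned}
E_iS_xv_\mu&=0, & F_i^{(m)}S_xv_\mu&=S_{s_ix}v_\mu &&\text{if }m\ge0,\\
F_iS_xv_\mu&=0, & E_i^{(-m)}S_xv_\mu&=S_{s_ix}v_\mu &&\text{if }m\le0.
\end{aligned}
\end{equation}

\begin{prop}[{\cite[Theorem 7]{K1}, \cite[Chapter 14]{L}, \cite[Proposition 8.2.2]{K3}}]\label{prop:kashiwara}
\mbox{}
\begin{enumerate}
\item At $\sv=1$, the global basis of $\qam$ becomes a basis $\bB$ of $\CU$ consisting of weight vectors. Each of the subspaces $f_i^a\CU$ and $\CU f_i^a$ is spanned by a subset of $\bB$.
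\item The module $V(\mu)$ is integrable. It has a global basis containing $v_\mu$, whose $\mathbb{A}$-span is stable under all $E_i^{(a)}$ and $F_i^{(a)}$. As $G$ runs over the global basis of $\qam$, the nonzero vectors $Gv_\mu$ are distinct members of this basis.
\item For $x\in W_\aff$, there is an isomorphism $V(x\mu)\to V(\mu)$ which sends $v_{x\mu}$ to $S_xv_\mu$ and matches the global bases.
\end{enumerate}
\end{prop}

The classical limit $\CV(\mu)$ is obtained from the $\mathbb{A}$-span in (2) by the base change $\mathbb{A}\to\BC$, $\sv\mapsto1$. It is an integrable $\Fg_\aff$-module. We keep the same names for the images of vectors, and put
\begin{equation*}
K_\mu:=\{u\in\CU\mid uv_\mu=0\text{ in }\CV(\mu)\}.
\end{equation*}

\begin{lem}\label{lem:K}
Let $\mu\in P^0$.
\begin{enumerate}
\item The ideal $K_\mu$ is spanned by a subset of $\bB\setminus\{1\}$, and $K_{\mu+\delta}=K_\mu$.
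\item We have $f_\beta^{n_\beta(\mu)+1}\in K_\mu$ for all $\beta\in\Delta_\aff^+$.
\item If $m:=\pair{\mu}{\alpha_i^\vee}\ge0$, then $K_\mu$ is $e_i$-stable in $\CU_\mu$, and
$K_{s_i\mu}=\{u\in\CU\mid uf_i^m\in K_\mu\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition \ref{prop:kashiwara}\,(2), $K_\mu$ is spanned by the specializations of those $G$ for which $Gv_\mu=0$. The relations \eqref{eq:extremal} are the same for $\mu$ and $\mu+\delta$, and hence so is this set of $G$.

(2) Choose $x\in W_\aff$ and $j\in I_\aff$ with $x\beta=\alpha_j$, and lift $x$ to a product $\dot{x}$ of operators $\dot{s}_i$. By \eqref{eq:extremal}, we have $\dot{x}v_\mu=\pm S_xv_\mu$, and $f_j^{n_\beta(\mu)+1}$ kills this vector. Now apply $\dot{x}^{-1}$.

(3) Since $e_iv_\mu=0$, the map $\CU_\mu\to\CV(\mu)$, $u\mapsto uv_\mu$, commutes with $e_i$ by \eqref{eq:commutator}. So its kernel is $e_i$-stable. The last assertion follows from Proposition \ref{prop:kashiwara}\,(3) with $x=s_i$.
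\end{proof}

\subsection{Quotients of Demazure submodules}

Let $\lambda=\sum_{i\in I}m_i\varpi_i$ be a dominant weight, and let $w\in W$. We identify $V(w\lambda)$ with $V(\lambda)$ so that $v_{w\lambda}=S_wv_\lambda$. The Demazure submodule is $V_w^-(\lambda):=\qam v_{w\lambda}$.

Let $\Par$ be the set of tuples $\bc=(\rho^{(i)})_{i\in I}$ of partitions in which $\rho^{(i)}$ has at most $m_i$ parts, and let $|\bc|$ be the total size. By \cite[Section 4]{BN}, $V(\lambda)$ embeds in $\bigotimes_{i\in I}V(\varpi_i)^{\otimes m_i}$. The tensor factors carry invertible operators $z_{i,1},\dots,z_{i,m_i}$ of weight $\delta$, and the product of Schur polynomials
\begin{equation*}
z_\bc:=\prod_{i\in I}s_{\rho^{(i)}}(z_{i,1}^{-1},\dots,z_{i,m_i}^{-1})
\end{equation*}
restricts to an operator on $V(\lambda)$ of weight $-|\bc|\delta$ commuting with all $E_j$ and $F_j$. Following \cite[Section 5]{NNS}, one defines the submodule
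\begin{equation}\label{eq:X}
X_w^-(\lambda):=\sum_{\bc\in\Par,\ |\bc|>0}z_\bc V_w^-(\lambda)\ \subset\ V_w^-(\lambda).
\end{equation}

\begin{prop}[{\cite[Sections 3--5]{BN}; see also \cite{NS}}]\label{prop:BN}
\mbox{}
\begin{enumerate}
\item The global basis of $V(\lambda)$ is the set of all vectors $z_\bc G(b)$. Here $\bc\in\Par$, and $G(b)$ runs over the global basis elements indexed by the connected component of $v_\lambda$ in the crystal basis.
\item For $k>0$, the weight space $V_e^-(\lambda)[\lambda-k\delta]$ is spanned by the vectors $z_\bc v_\lambda$ with $|\bc|=k$.
\end{enumerate}
\end{prop}

Part (1) is \cite[Theorem 4.16]{BN}, with repetitions allowed in the list. For (2), recall that in the PBW basis of \cite{BN} only the purely imaginary elements $S_\bc^-$ can send $v_\lambda$ to a nonzero vector of weight $\lambda-k\delta$, and that $S^-_\bc v_\lambda=z_\bc v_\lambda$.

By (1) and the Littlewood-Richardson rule, the matrix of $z_\bc$ in the global basis has integer entries. In particular, $z_\bc$ acts on $\CV(\lambda)$, and we may put
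\begin{equation*}
\CV_w:=\CU v_{w\lambda}\subset\CV(\lambda),\qquad
\CX_w:=\sum_{|\bc|>0}z_\bc\CV_w=\sum_{|\bc|>0}\CU z_\bc v_{w\lambda}.
\end{equation*}

\begin{lem}\label{lem:limit}
We have $\CX_w\subset\CV_w$, and the following hold:
\begin{enumerate}
\item $\gch(\CV_w/\CX_w)=\gch(V_w^-(\lambda)/X_w^-(\lambda))$;
\item $R_{w\lambda}v_{w\lambda}\subset\CX_w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be the $\BQ$-span of the vectors $Gv_{w\lambda}$, with $G$ in the global basis of $\qam$. By Proposition \ref{prop:kashiwara}, $L$ consists of the vectors in $V_w^-(\lambda)$ whose coordinates in the global basis lie in $\BQ$. Hence $L':=\sum_{|\bc|>0}z_\bc L$ is contained in $L$ by \eqref{eq:X}. The pair $L'\subset L$ becomes $X_w^-(\lambda)\subset V_w^-(\lambda)$ when scalars are extended to $\BQ(\sv)$, and becomes $\CX_w\subset\CV_w$ when they are extended to $\BC$. This proves (1).

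For $w=e$, the same observation shows that Proposition \ref{prop:BN}\,(2) holds for $\CV_e$. Thus $(\Fh\otimes t^{-k})v_\lambda\subset\sum_{|\bc|=k}\BC z_\bc v_\lambda$ for $k>0$. A lift $\dot{w}$ of $w$ commutes with $z_\bc$, preserves $\Fh\otimes t^{-k}$, and sends $v_\lambda$ to $\pm v_{w\lambda}$. Applying it, we get $(\Fh\otimes t^{-k})v_{w\lambda}\subset\CX_w$. The other generators of $R_{w\lambda}$ kill $v_{w\lambda}$ by Lemma \ref{lem:K}\,(2). This proves (2).
\end{proof}

\section{Comparison of the two modules}

\subsection{The isomorphism and the identity of graded characters}

Everything now depends on the following inclusion, which is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:key}
For every $\mu\in P^0$, we have $K_\mu\subset R_\mu$.
\end{thm}

\begin{thm}\label{thm:iso}
For every dominant weight $\lambda$ and every $w\in W$, there is a weight-preserving isomorphism $M_{w\lambda}\cong\CV_w/\CX_w$ of $\Fn_\aff^-$-modules.
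\end{thm}

\begin{proof}
Put $\mu=w\lambda$. Lemma \ref{lem:limit}\,(2) gives a homomorphism $M_\mu\to\CV_w/\CX_w$ that sends $1_\mu$ to the class of $v_\mu$. Theorem \ref{thm:key} gives a homomorphism $\CV_w=\CU_\mu/K_\mu\to M_\mu$ that sends $v_\mu$ to $1_\mu$. The generators $z_\bc v_\mu$ of $\CX_w$ have weights $\mu-k\delta$ with $k>0$, and by Lemma \ref{lem:cone}\,(2) these are not weights of $M_\mu$. So the second map factors through $\CV_w/\CX_w$, where it is inverse to the first.
\end{proof}

\begin{thm}\label{thm:main}
For every dominant weight $\lambda$ and every $w\in W$,
\begin{equation*}
\lon(\overline{\gch W_{w\lon\lambda}})=\gch\bigl(V^-_{\lon w\lon}(\lambda)/X^-_{\lon w\lon}(\lambda)\bigr).
\end{equation*}
\end{thm}

\begin{proof}
By \eqref{eq:twist}, the left-hand side is $\gch M_{\lon w\lon\lambda}$. Apply Theorem \ref{thm:iso} and Lemma \ref{lem:limit}\,(1) to the element $\lon w\lon$.
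\end{proof}

\begin{rem}
Substituting the character formulas of \cite{FM} and \cite{NNS} into Theorem \ref{thm:main} recovers the identity of \cite{No} between the generating functions of the two path models. Our method does not produce the explicit bijection constructed there.
\end{rem}

\subsection{Passage across a simple reflection}\label{sec:step}

For $\mu\in P^0$, let $N_\mu\subset M_\mu$ be the image of $K_\mu$. Theorem \ref{thm:key} says that $N_\mu=0$.

\begin{lem}\label{lem:step}
Suppose that $m:=\pair{\mu}{\alpha_i^\vee}\ge0$, and let $\nu$ be a weight of $N_\mu$. Then $s_i(\nu+c\alpha_i)$ is a weight of $N_{s_i\mu}$ for some integer $c\ge0$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:R}\,(1) and \ref{lem:K}\,(3), $N_\mu$ is a submodule of the integrable $\Fs_i$-module $M_\mu$. Take the largest $c$ for which $\eta:=\nu+c\alpha_i$ is a weight of $N_\mu$; it exists because all weights of $\CU_\mu$ are $\le\mu$. Then $k:=\pair{\eta}{\alpha_i^\vee}\ge0$, and $s_i\eta=\eta-k\alpha_i$ is a weight of $N_\mu$. By Lemma \ref{lem:K}\,(1), there is an element
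\begin{equation*}
b\in\bB\cap K_\mu,\qquad b\notin R_\mu,
\end{equation*}
whose weight in $\CU_\mu$ is $s_i\eta$.

We first show that $b\in f_i^{k+1}\CU+\CU f_i^m$. This is clear if $m=0$. If $m>0$, apply \eqref{eq:integrable} to a highest weight whose value on $\alpha_i^\vee$ is $m-1$. This makes $\CU/\CU f_i^m$ an integrable $\Fs_i$-module in which $b$ has $\alpha_i^\vee$-weight $-k-1$. Every vector of that weight lies in the image of $f_i^{k+1}$, as required. By Proposition \ref{prop:kashiwara}\,(1), both summands are spanned by subsets of $\bB$. Hence
\begin{equation*}
b\in f_i^{k+1}\CU\qquad\text{or}\qquad b\in\CU f_i^m.
\end{equation*}

Suppose that $b=f_i^{k+1}u$. Then $u1_\mu$ has weight $\eta+\alpha_i$, whose value on $\alpha_i^\vee$ is $k+2$. On this weight space of the integrable module $M_\mu/N_\mu$, the operator $f_i^{k+1}$ is injective. Since $b1_\mu\in N_\mu$, it follows that $u1_\mu\in N_\mu$. The maximality of $c$ then forces $u1_\mu=0$, which contradicts $b\notin R_\mu$.

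Therefore $b=uf_i^m$ for some $u\in\CU$. We have $u\in K_{s_i\mu}$ by Lemma \ref{lem:K}\,(3), and $u\notin R_{s_i\mu}$ by Lemma \ref{lem:R}\,(2). So $u1_{s_i\mu}$ is a nonzero vector of $N_{s_i\mu}$. Its weight is $s_i\eta$, because $s_i\mu=\mu-m\alpha_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}\label{sec:proof}

Suppose that $N_\mu\ne0$. The degrees of its weights are at most $\deg(\mu)$, so we can choose a weight $\nu$ of $N_\mu$ of maximal degree.

Put $\xi=\xi_\mu$, take a reduced expression $t(\xi)=s_{i_r}\cdots s_{i_1}$, and set
\begin{equation*}
x_0:=e,\qquad x_j:=s_{i_j}x_{j-1},\qquad\beta_j:=x_{j-1}^{-1}\alpha_{i_j}\qquad(1\le j\le r).
\end{equation*}
Each $\beta_j$ is a positive root which $t(\xi)$ makes negative, so $\pair{\beta_j}{\xi}>0$ by \eqref{eq:translation}. By \eqref{eq:xi},
\begin{equation*}
\pair{x_{j-1}\mu}{\alpha_{i_j}^\vee}=\pair{\mu}{\beta_j^\vee}\ge0.
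\end{equation*}
We may therefore apply Lemma \ref{lem:step} to the pairs $(x_{j-1}\mu,i_j)$ for $j=1,\dots,r$ in turn. This gives integers $c_j\ge0$ such that $x_j(\nu+c_1\beta_1+\cdots+c_j\beta_j)$ is a weight of $N_{x_j\mu}$ for each $j$. Put $\eta:=\nu+\sum_{j=1}^rc_j\beta_j$. Then $\deg(\eta)\ge\deg(\nu)$, and $t(\xi)\eta$ is a weight of $N_{t(\xi)\mu}$.

Now $t(\xi)\mu=\mu-\pair{\mu}{\xi}\delta$, and the ideals $K_\mu$ and $R_\mu$ depend only on $\overline{\mu}$. Thus $N_\mu$ is $N_{t(\xi)\mu}$ with all weights shifted by $\pair{\mu}{\xi}\delta$, and
\begin{equation*}
\nu':=t(\xi)\eta+\pair{\mu}{\xi}\delta=\eta+\pair{\mu-\eta}{\xi}\delta
\end{equation*}
is a weight of $N_\mu$. We have $\nu'\ne\mu$ by Lemma \ref{lem:K}\,(1). Lemma \ref{lem:cone}\,(2) then gives $\pair{\mu-\eta}{\xi}=\pair{\mu-\nu'}{\xi}>0$. Consequently
\begin{equation*}
\deg(\nu')>\deg(\eta)\ge\deg(\nu),
\end{equation*}
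contrary to the choice of $\nu$. Hence $N_\mu=0$, that is, $K_\mu\subset R_\mu$. \qed

\end{document}
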